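# Multi-receiver Wiretap Channel with Public and Confidential Messages: Short Proofs and the Degraded Capacity Region

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the channel of Ekrem and Ulukus in which each of two legitimate users receives a public and a confidential message while an eavesdropper listens. Their main result is a partial characterization of the capacity region of the degraded channel, together with the sufficiency of Gaussian signalling in the multi-input multi-output (MIMO) case. We give a short proof of a stronger statement. First, we derive their outer bound from the chain rule, and we achieve all of it with one superposition code. Second, we recover their inner bound for general channels, with four of its ten constraints removed. Third, we deduce the Gaussian sufficiency theorem from one elementary estimation lemma, with no Fisher information, no integration over noise covariances and no entropy power inequality. Finally, we recover their inner bound for the general Gaussian MIMO channel.

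## 1 Introduction

The wiretap channel goes back to Wyner [1], and its non-degraded form to Csiszár and Körner [2]. The degraded channel with several legitimate users and only confidential messages is solved in [3, 4]. Ekrem and Ulukus [5] add a public message for each user. For the degraded channel, they prove inner and outer bounds that differ in one inequality [5, Theorems 1 and 2], and show that Gaussian variables exhaust both bounds in the MIMO case [5, Theorems 4–6]. We take this characterization as their main result. They also give inner bounds for general channels [5, Theorems 3 and 7].

The Gaussian proof in [5] follows [6, 7]. It invokes seven background lemmas, integrates the de Bruijn identity along matrix paths, and selects a covariance by the intermediate value theorem. Other routes to converses of this type use channel enhancement with a Costa-type inequality [8], integration of the minimum mean-square error (MMSE) with a single-crossing property [9, 10], or a doubling argument applied to an extremal distribution [11].

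In this paper, we first consider the degraded discrete memoryless channel. The bounds on the confidential rates are the bounds on the total rates conditioned on the eavesdropper's output. Hence one chain-rule computation proves all four, without the Csiszár sum identity. We then achieve the outer bound by placing the message bits in a suitable order. The leakage estimate is resolvability for superposition codes (see [12]), proved with Jensen's inequality as in [13]. One user's message also protects another's in [14], under an individual secrecy criterion. To our knowledge, the tightness of the outer bound of [5] has not been noted before.

Second, we treat general channels by the random binning method of Yassaee, Aref and Gohari [15]. Inner bounds of this kind for confidential messages alone appear in [15, 16].

Third, we consider the degraded Gaussian MIMO channel. Our only tool is a two-sided comparison between mutual information and the MMSE matrix. Its lower half is a form of the Stam–Dembo inequality [17, 18], and a two-sided bound of this type is used in [19]. We prove it by a change of variables, in the manner of [20, 21]. The simplifying step is to apply it *conditionally on the eavesdropper's output*, which removes the path integrals. Related conditioning is used in [22] to derive Costa's inequality from a strengthened entropy power inequality. Finally, we evaluate the general inner bound by dirty-paper coding [23].

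The proof of the main result consists of Appendices A and C. The other two appendices concern only non-degraded channels. No lemma of [5] is assumed.

## 2 Discrete Memoryless Multi-Receiver Wiretap Channels

The channel $p(y_1,y_2,z|x)$ is memoryless and has finite alphabets. User $j\in\{1,2\}$ observes $Y_j^n$ and must decode a public message $W_{pj}$ and a confidential message $W_{sj}$, of rates $R_{pj}$ and $R_{sj}$. The four messages are independent and uniform. As in the schemes of [5], the encoder may use private randomness. We write $R_j=R_{pj}+R_{sj}$ and $W_s=(W_{s1},W_{s2})$. A rate tuple is achievable if there are codes whose error probability $P_e$ vanishes and for which

$$\tfrac1n I(W_s;Z^n)\to0. \tag{1}$$

The capacity region is the closure of the set of achievable tuples. It is convex by time sharing.

Surplus message bits can be replaced by private randomness. Hence a tuple lies in the capacity region if there are codes with rates arbitrarily close to it and with $P_e+\frac1nI(W_s;Z^n)$ arbitrarily small, for all large $n$. Logarithms are to base 2, and we ignore the rounding of message lengths.

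### 2.1 Degraded Channels

Here $X\to Y_1\to Y_2\to Z$ is a Markov chain.

**Theorem 1.** *The capacity region of the degraded channel is the union, over $U\to X\to Y_1\to Y_2\to Z$, of the non-negative tuples satisfying*

$$R_{s2}\le I(U;Y_2)-I(U;Z) \tag{2}$$

$$R_{s1}+R_{s2}\le I(U;Y_2)+I(X;Y_1|U)-I(X;Z) \tag{3}$$

$$R_2\le I(U;Y_2) \tag{4}$$

$$R_1+R_2\le I(U;Y_2)+I(X;Y_1|U). \tag{5}$$

The proof is in Appendix A. The converse part is [5, Theorem 2]. The direct part contains [5, Theorem 1], which imposes the additional constraint

$$R_{s1}+R_2\le I(U;Y_2)+I(X;Y_1|U)-I(X;Z|U). \tag{6}$$

Constraint (6) can be dropped because $W_{p2}$ helps to protect $W_{s1}$ as well as $W_{s2}$. Corollaries 1–3 of [5] follow by setting the appropriate rates to zero.

### 2.2 General Channels

For a distribution $p(q,u)p(v_1,v_2,x|u)$, let

$$a=\min_j I(U;Y_j),\quad a'=\min_j I(U;Y_j|Q),\quad b_j=I(V_j;Y_j|U),\quad m=I(V_1;V_2|U).$$

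**Theorem 2.** *The capacity region contains every non-negative tuple satisfying, for $j=1,2$,*

$$R_j\le a+b_j,\qquad R_1+R_2\le a+b_1+b_2-m \tag{7}$$

$$R_{sj}\le a'+b_j-I(U,V_j;Z|Q) \tag{8}$$

$$R_{s1}+R_{s2}\le a'+b_1+b_2-m-I(U,V_1,V_2;Z|Q). \tag{9}$$

The proof is in Appendix B. The region in [5, Theorem 3] is defined by these six inequalities and four more, so it is contained in this one.

## 3 Gaussian MIMO Multi-Receiver Wiretap Channels

The channel is now

$$Y_j=X+N_j,\qquad N_j\sim\mathcal N(0,\Sigma_j),\qquad \Sigma_j\succ0,\qquad j\in\{1,2,Z\},$$

where $X\in\mathbb R^t$ and $Y_Z$ stands for $Z$. Codes must satisfy $\frac1n\sum_iE[X_iX_i^\top]\preceq S$, where $S\succ0$. For $C\succeq0$ we write

$$\psi_j(C)=\frac12\log\frac{|C+\Sigma_j|}{|\Sigma_j|}.$$

### 3.1 Degraded Channels

Here $\Sigma_1\preceq\Sigma_2\preceq\Sigma_Z$. Only the marginal channels affect the capacity region, so we may assume $X\to Y_1\to Y_2\to Z$. For $0\preceq K\preceq S$, the *Gaussian pair with parameter $K$* is $U\sim\mathcal N(0,S-K)$ and $X=U+U'$, where $U'\sim\mathcal N(0,K)$ is independent of $U$.

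**Theorem 3.** *Let $(U,X)$ be any pair, independent of the noise, with $E[XX^\top]\preceq S$. There is a single $K$, with $0\preceq K\preceq S$, such that each of the five right-hand sides in (2)–(6) is at most its value for the Gaussian pair with parameter $K$.*

This is [5, Theorem 5]. We choose $K$ so that the Gaussian pair has the same MMSE matrix, given $(U,Y_2)$, as the original pair. All five comparisons then follow from one lemma.

**Theorem 4.** *The capacity region of the degraded Gaussian MIMO channel is the union, over $0\preceq K\preceq S$, of the non-negative tuples satisfying*

$$\begin{aligned}
R_{s2}&\le\psi_2(S)-\psi_2(K)-\psi_Z(S)+\psi_Z(K)\\
R_{s1}+R_{s2}&\le\psi_2(S)-\psi_2(K)+\psi_1(K)-\psi_Z(S)\\
R_2&\le\psi_2(S)-\psi_2(K)\\
R_1+R_2&\le\psi_2(S)-\psi_2(K)+\psi_1(K).
\end{aligned}$$

Both proofs are in Appendix C. Theorem 4 contains [5, Theorems 4 and 6, Corollaries 4–6].

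The inner bound of [5] can be strictly smaller than this region. Take $t=1$, $S=6$ and $(\Sigma_1,\Sigma_2,\Sigma_Z)=(1,2,6)$. With $K=2$, the tuple $(R_{p1},R_{s1},R_{p2},R_{s2})=(0,\frac12\log3,\frac12,0)$ satisfies Theorem 4. In the inner bound of [5], $R_{p2}=\frac12$ forces $K\le2$. Then (6) gives

$$R_{s1}+R_2\le\tfrac12\log\tfrac{8(K+1)}{K+2}-\psi_Z(K)<\tfrac12\log6,$$

which excludes this tuple.

### 3.2 General Channels

Let $K_0,K_1,K_2\succeq0$ satisfy $K_0+K_1+K_2\preceq S$. Put $K_{12}=K_1+K_2$ and

$$\begin{gathered}
\alpha=\min_{j=1,2}\{\psi_j(S)-\psi_j(K_{12})\},\\
\alpha_s=\min_{j=1,2}\{\psi_j(K_0+K_{12})-\psi_j(K_{12})\}-\psi_Z(K_0+K_{12})+\psi_Z(K_{12}),\\
c_1=\psi_1(K_1),\qquad c_2=\psi_2(K_{12})-\psi_2(K_1),\\
e_1=\psi_Z(K_1),\qquad e_2=\psi_Z(K_{12})-\psi_Z(K_1).
\end{gathered}$$

**Theorem 5.** *The capacity region contains every non-negative tuple such that, for each non-empty $J\subseteq\{1,2\}$,*

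$$\sum_{j\in J}R_j\le\alpha+\sum_{j\in J}c_j,\qquad \sum_{j\in J}R_{sj}\le\alpha_s+\sum_{j\in J}(c_j-e_j). \tag{10}$$

The proof is in Appendix D. The region $\mathcal R_{21}$ of [5, Theorem 7] is defined by (10) and two more inequalities. Exchanging the users and time sharing gives the rest of that theorem.

## 4 Conclusions

The outer bound of Ekrem and Ulukus is the capacity region of the degraded channel, in both the discrete and the Gaussian MIMO cases. Conditioning on the eavesdropper's output shortens both converse arguments. For general channels we obtain inner bounds that contain theirs, but we do not determine the capacity region.

## Appendix A: Proof of Theorem 1

### A.1 Converse

Let $W$ be the tuple of all four messages, and let $M=(W_{p2},W_{s2})$. Let $T$ be either a constant or $Z$. By Fano's inequality,

$$\begin{aligned}
H(M|T^n)&\le I(M;Y_2^n|T^n)+o(n),\\
H(W|T^n)&\le I(W;Y_2^n|T^n)+H(M|Y_2^n)+H(W|M,Y_2^n)\\
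&\le I(X^n;Y_2^n|T^n)+I(X^n;Y_1^n|M,Y_2^n)+o(n).
\end{aligned}$$

For constant $T$, the left-hand sides equal $nR_2$ and $n(R_1+R_2)$. For $T=Z$, by (1), they are at least $nR_{s2}-o(n)$ and $n(R_{s1}+R_{s2})-o(n)$.

Define $U_i=(M,Y_2^{i-1},Z^{i-1},Z_{i+1}^n)$, so that $U_i\to X_i\to Y_{1i}\to Y_{2i}\to Z_i$. We expand each term by the chain rule, and use $I(A;B|C,D)\le I(A,D;B|C)$ together with memorylessness:

$$\begin{aligned}
I(M;Y_2^n|T^n)&=\sum_iI(M;Y_{2i}|Y_2^{i-1},T^n)\le\sum_iI(U_i;Y_{2i}|T_i),\\
I(X^n;Y_2^n|T^n)&=\sum_iI(X^n;Y_{2i}|Y_2^{i-1},T^n)\le\sum_iI(X_i;Y_{2i}|T_i),\\
I(X^n;Y_1^n|M,Y_2^n)&=\sum_iI(X^n;Y_{1i}|M,Y_2^n,Z^n,Y_1^{i-1})\le\sum_iI(X_i;Y_{1i}|U_i,Y_{2i}).
\end{aligned}$$

In the last line, $Z^n$ may be added to the conditioning because it is generated from $Y_2^n$.

Let $\tau$ be an independent uniform time index, and put $U=(\tau,U_\tau)$ and $X=X_\tau$. Then

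$$\begin{aligned}
\tfrac1nH(M|T^n)&\le I(U;Y_2|T)+o(1),\\
\tfrac1nH(W|T^n)&\le I(X;Y_2|T)+I(X;Y_1|U,Y_2)+o(1)\\
&=I(U;Y_2|T)+I(X;Y_1|U,T)+o(1).
\end{aligned}$$

Constant $T$ gives (4) and (5). By degradedness, $T=Z$ gives (2) and (3). The $o(1)$ terms can be dropped because the union is closed: the support lemma [24, Appendix C] allows us to take $|\mathcal U|\le|\mathcal X|+2$.

### A.2 Achievability

Fix $(U,X)$ and a tuple satisfying (2)–(5). Put $a=I(U;Y_2)$ and $b=I(X;Y_1|U)$. Let $0<\epsilon<1$ and $n'=(1-\epsilon)n$. Each message of nominal rate $R$ consists of $n'R$ bits.

*Encoding.* Form the string

$$(W_{s2},\ W_{p2},\ W_{p1},\ D,\ W_{s1}),$$

where $D$ consists of uniform random bits that bring the length to $n'(a+b)$. This is possible by (5). Draw a random superposition codebook $\mathcal B$. The first $n'a$ bits index independent cloud centers $u^n\sim\prod p(u_i)$. Within each cloud, the remaining $n'b$ bits index independent codewords $x^n\sim\prod p(x_i|u_i)$.

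*Decoding.* By (4), the cloud index contains both messages of user 2. The cloud rate is $(1-\epsilon)I(U;Y_2)$, where $I(U;Y_2)\le I(U;Y_1)$, and the satellite rate is $(1-\epsilon)I(X;Y_1|U)$. By the standard analysis of superposition coding [24, Chapter 5], user 2 recovers the cloud index and user 1 recovers the whole string, with vanishing mean error probability.

*Equivocation computation.* Given $W_s$, the free bits form the middle block $(W_{p2},W_{p1},D)$. Let $k_1$ be its length, and let $k_0$ be the number of its bits that lie in the cloud index. By (2), (3) and $I(X;Z)\ge I(U;Z)$,

$$k_1=n'(a+b-R_{s1}-R_{s2})\ge n'I(X;Z),\qquad k_0=\min\{n'(a-R_{s2}),\,k_1\}\ge n'I(U;Z).$$

Thus $p(z^n|W_s,\mathcal B)$ is the average of $p(z^n|x^n)$ over $2^{k_1}$ codewords, divided equally among $2^{k_0}$ clouds.

Condition on the transmitted string and on its $(U^n,X^n,Z^n)$, and average over the rest of the codebook. Another codeword in the same cloud contributes $p(Z^n|U^n)$ on average. A codeword in another cloud contributes the product marginal $p(Z^n)$. Jensen's inequality therefore gives

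$$I(W_s;Z^n|\mathcal B)\le E\log\frac{p(Z^n|W_s,\mathcal B)}{p(Z^n)}\le E\log\left(1+2^{\imath_U-k_0}+2^{\imath_X-k_1}\right),$$

where $\imath_U=\log\frac{p(Z^n|U^n)}{p(Z^n)}$ and $\imath_X=\log\frac{p(Z^n|X^n)}{p(Z^n)}$.

By the law of large numbers, $\imath_U/n\to I(U;Z)$ and $\imath_X/n\to I(X;Z)$ in $L^1$. Since $\log(1+2^x+2^y)\le\log3+x^++y^+$, the leakage is at most $2n\epsilon I(X;Z)+o(n)$. Hence some codebook has

$$P_e+\tfrac1nI(W_s;Z^n)\le2\epsilon I(X;Z)+o(1).$$

Letting $\epsilon\to0$ completes the proof. ∎

## Appendix B: Proof of Theorem 2

In this appendix the auxiliary variables are finite-valued, while the channel alphabets may be arbitrary.

### B.1 Background

The following is an entropy form of [15, Theorem 1].

**Lemma 1.** *Let $(S_1,\dots,S_r,T)^n$ be i.i.d., with each $S_k$ finite-valued. Let $B_k=\phi_k(S_k^n)$, where the $\phi_k$ are independent uniformly random maps into sets of size $2^{n\rho_k}$. Put $\rho_J=\sum_{k\in J}\rho_k$, $\rho=\sum_k\rho_k$ and $D_n=n\rho-H(B_1,\dots,B_r|T^n,\phi)$.*

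*(a) If $\rho_J<H(S_J|T)$ for all non-empty $J$, then $D_n\to0$.*

*(b) If $\eta\ge0$ and $\rho_J\le H(S_J|T)+\eta$ for all non-empty $J$, then $D_n\le n\eta+o(n)$.*

*Proof.* Condition on the source sequences and their bin indices $B$. The source tuples that agree with the true one exactly in the components $J$ have total probability at most $p(S_J^n|T^n)$. Each of them falls in the same bins with probability $2^{-n(\rho-\rho_J)}$. By Jensen's inequality,

$$D_n=E\log\left[2^{n\rho}p(B|T^n,\phi)\right]\le E\log\Big(1+\sum_{J\ne\emptyset}2^{A_J}\Big),\qquad A_J=n\rho_J+\log p(S_J^n|T^n).$$

Each $A_J$ is a sum of $n$ i.i.d. integrable terms, bounded above, with mean $\rho_J-H(S_J|T)$. The logarithm is at most $r+\max_JA_J^+$, so (b) follows from the law of large numbers. In case (a), the Chernoff bound gives $c>0$ such that all $A_J\le-cn$ outside an event of exponentially small probability. On that event the logarithm is $O(n)$. ∎

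### B.2 Proof

We begin with four reductions.

1. Replace $U$ by $(Q,U)$. This changes no bound, and makes $Q$ a function of $U$.
2. If $a'<I(U;Z|Q)$, replace $Q$ by $U$. This leaves (7) unchanged and relaxes (8) and (9). Thus we may assume $a'\ge I(U;Z|Q)$.
3. Append the same independent random bits to $Q$ and $U$, so that $H(Q)>a+1$.
4. Multiply the rates by a factor slightly below 1, and omit any user with $R_j=0$, together with that user's indices and constraints. The remaining inequalities in (7) are then strict.

*Codebook generation.* Consider a source experiment in which $(Q,U,V_1,V_2,X,Y_1,Y_2,Z)^n$ is i.i.d. Using independent random maps $\phi$, bin $Q^n$ into $F_Q$, bin $U^n$ into $F_0$, and bin $(U^n,V_j^n)$ into $(F_j,W_{pj},W_{sj})$. For small $\epsilon>0$, the indices $F=(F_Q,F_0,F_1,F_2)$ have rates

$$\rho_Q=H(Q)-a+a'-\epsilon,\qquad\rho_0=H(U|Q)-a',\qquad\rho_j=H(V_j|U,Y_j)+2\epsilon.$$

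*Decoding.* The sums $\rho_j$, $\rho_0+\rho_j$ and $\rho_Q+\rho_0+\rho_j$ exceed $H(V_j|U,Y_j)$, $H(U,V_j|Q,Y_j)$ and $H(U,V_j|Y_j)$, respectively. Apply the Slepian–Wolf union bound, grouping the wrong candidates by the first of $Q^n,U^n,V_j^n$ at which they differ from the truth. It shows that $(Y_j^n,F,\phi)$ determines $(U^n,V_j^n)$, and hence the messages of user $j$, with vanishing error probability.

*Uniformity.* Because the binned sources are nested, the conditions of Lemma 1(a), with constant $T$, reduce to

$$\begin{gathered}
\rho_Q<H(Q),\qquad\rho_Q+\rho_0<H(U),\qquad\rho_Q+\rho_0+\rho_j+R_j<H(U,V_j),\\
\rho_Q+\rho_0+\rho_1+\rho_2+R_1+R_2<H(U,V_1,V_2).
\end{gathered}$$

The first two hold since $a\ge a'\ge0$. The others read $R_j+\epsilon<a+b_j$ and $R_1+R_2+3\epsilon<a+b_1+b_2-m$, and hold for small $\epsilon$. Let $W$ denote all the messages. By Pinsker's inequality, $(F,W)$ is asymptotically uniform and independent of $\phi$ in total variation.

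*Equivocation computation.* From $a'\ge I(U;Z|Q)$, (8) and (9),

$$\begin{gathered}
\rho_0\le H(U|Q,Z),\qquad\rho_0+\rho_j+R_{sj}\le H(U,V_j|Q,Z)+2\epsilon,\\
\rho_0+\rho_1+\rho_2+R_{s1}+R_{s2}\le H(U,V_1,V_2|Q,Z)+4\epsilon.
\end{gathered}$$

Apply Lemma 1(b) to $F_0$ and the pairs $(F_j,W_{sj})$, with $T=(Q,Z)$. Since $F_Q$ is determined by $(Q^n,\phi)$, we get

$$H(W_s|Z^n,F,\phi)\ge n(R_{s1}+R_{s2}-4\epsilon)-o(n). \tag{11}$$

If (8) and (9) hold only up to an additive error $\eta$, then (11) holds with $4\epsilon+\eta$ in place of $4\epsilon$.

*Encoding.* In the actual code, $(F,W)$ is exactly uniform and independent of $\phi$, and $(F,\phi)$ is known to everyone. The encoder draws $X^n$ from its conditional law given $(F,W,\phi)$ in the source experiment, and acts arbitrarily where that law is undefined.

The two experiments can be coupled to agree with probability $1-o(1)$. Hence $P_e\to0$. Conditioning on the indicator of agreement shows that the entropy in (11) changes by only $o(n)$. Some value of $(F,\phi)$ therefore has $P_e+\frac1nI(W_s;Z^n)\le4\epsilon+o(1)$. Letting $\epsilon\to0$ completes the proof. ∎

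## Appendix C: Proofs of Theorems 3 and 4

### C.1 Background

Let $X$ have finite second moments. For any random variable $V$, define

$$\operatorname{mmse}(V)=E\left[(X-E[X|V])(X-E[X|V])^\top\right].$$

In the semidefinite order, this is at most the error matrix of any estimator of $X$ based on $V$.

An *observation of precision* $\Delta\succeq0$ is $Y_\Delta=\Delta^{1/2}X+N$, where $N\sim\mathcal N(0,I)$ is independent of all variables introduced before it. For $C\succeq0$, put

$$C[\Delta]=(I+C\Delta)^{-1}C,\qquad\gamma_C(\Delta)=\tfrac12\log|I+C\Delta|.$$

These are the values of $\operatorname{mmse}(Y_\Delta)$ and $I(X;Y_\Delta)$ when $X\sim\mathcal N(0,C)$. They are well defined for singular $C$ and $\Delta$.

Precisions add. Two observations $Y_B$ and $Y_\Delta$ have the sufficient statistic $B^{1/2}Y_B+\Delta^{1/2}Y_\Delta$, whose law given $X$ is $\mathcal N((B+\Delta)X,\,B+\Delta)$. Hence the pair gives the same MMSE matrices and mutual informations as $Y_{B+\Delta}$. Correspondingly, the identity $I+C[B]\Delta=(I+CB)^{-1}(I+C(B+\Delta))$ gives

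$$(C[B])[\Delta]=C[B+\Delta],\qquad\gamma_{C[B]}(\Delta)=\gamma_C(B+\Delta)-\gamma_C(B). \tag{12}$$

**Lemma 2.** *Let $V$ be arbitrary, and let $C,\Delta\succeq0$.*

*(a) If $\operatorname{mmse}(V)\preceq C$, then $\operatorname{mmse}(V,Y_\Delta)\preceq C[\Delta]$ and $I(X;Y_\Delta|V)\le\gamma_C(\Delta)$.*

*(b) If $\operatorname{mmse}(V,Y_\Delta)\succeq C[\Delta]$, then $\operatorname{mmse}(V)\succeq C$ and $I(X;Y_\Delta|V)\ge\gamma_C(\Delta)$.*

*Proof.* Write $Y=Y_\Delta$, $H=\Delta^{1/2}$, $P=(I+C\Delta)^{-1}$, $\hat X=E[X|V]$ and $\tilde X=X-\hat X$. In this proof, subscripts denote coordinates.

The estimator $\hat X+PCH(Y-H\hat X)$ has error $P(\tilde X-CHN)$. Its error matrix is $P(\operatorname{mmse}(V)+C\Delta C)P^\top$, while $C[\Delta]=P(C+C\Delta C)P^\top$. Therefore

$$\operatorname{mmse}(V,Y)-C[\Delta]\preceq P\,(\operatorname{mmse}(V)-C)\,P^\top.$$

Since $P$ is invertible, this proves the matrix claims in both (a) and (b). In case (a), the Gaussian maximum entropy bound gives

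$$I(X;Y|V)\le h(H\tilde X+N)-h(N)\le\tfrac12\log|I+HCH|=\gamma_C(\Delta).$$

It remains to prove the information bound in (b). Given $(V,Y^{i-1})$, the coordinate $Y_i$ is a mixture of unit-variance normals. It thus has a positive, bounded, continuous density $f_i$, with distribution function $F_i$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and set

$$g_i=\Phi^{-1}\circ F_i,\qquad G_i=g_i(Y_i).$$

Each $G_i$ is standard normal given $(V,Y^{i-1})$. Hence $G\sim\mathcal N(0,I)$, and $G$ is a function of $(V,Y)$. From $f_i=(\varphi\circ g_i)\,g_i'$ we get

$$h(Y_i|V,Y^{i-1})=h(N_i)-E\log g_i'(Y_i).$$

All terms here are finite, since $f_i$ is bounded and $Y_i$ has finite variance.

Let $L=E[GN^\top]$. This matrix is lower triangular, because $G_i$ is independent of $N_k$ for $k>i$. Gaussian integration by parts in $N_i$ gives $L_{ii}=E\,g_i'(Y_i)>0$. To justify this, condition on $(V,X,N^{i-1})$ and put $x=(HX)_i$. Since $g_i'>0$, Tonelli's theorem gives $E\,g_i'(x+N_i)=E[N_i(g_i(x+N_i)-g_i(x))]$.

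By the chain rule and Jensen's inequality,

$$I(X;Y|V)=-\sum_iE\log g_i'(Y_i)\ge-\sum_i\log L_{ii}=-\tfrac12\log|L^\top L|. \tag{13}$$

Now estimate $HX$ by $Y-L^\top G$. The error is $L^\top G-N$, whose covariance is $I-L^\top L$. Hence

$$L^\top L\preceq I-H\operatorname{mmse}(V,Y)H\preceq I-H\,C[\Delta]\,H=(I+HCH)^{-1}.$$

Substituting this in (13) gives $I(X;Y|V)\ge\gamma_C(\Delta)$. ∎

### C.2 Proofs

We first prove Theorem 3. Let $B_j=\Sigma_j^{-1}$, so that $B_Z\preceq B_2\preceq B_1$. The output $Y_j$ is equivalent to an observation of precision $B_j$, and $\psi_j(C)=\gamma_C(B_j)$.

*First step: the choice of $K$.* For every $C\succeq0$ we have $C[B_2]=\Sigma_2-\Sigma_2(C+\Sigma_2)^{-1}\Sigma_2$. By Lemma 2(a),

$$\operatorname{mmse}(U,Y_2)\preceq\operatorname{mmse}(Y_2)\preceq S[B_2]\prec\Sigma_2.$$

Hence $K=\Sigma_2\left(\Sigma_2-\operatorname{mmse}(U,Y_2)\right)^{-1}\Sigma_2-\Sigma_2$ is positive semidefinite, and

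$$\operatorname{mmse}(U,Y_2)=K[B_2]. \tag{14}$$

*Second step: comparison with the Gaussian pair.* Define

$$\delta_j=I(X;Y_j|U)-\psi_j(K),\qquad\theta_j=I(X;Y_j)-\psi_j(S).$$

We apply Lemma 2 five times, using (12) and the additivity of precisions.

| Part | $V$ | $\Delta$ | $C$ | Hypothesis from | Conclusion |
|---|---|---|---|---|---|
| (a) | $(U,Y_2)$ | $B_1-B_2$ | $K[B_2]$ | (14) | $\delta_1\le\delta_2$ |
| (b) | $(U,Z)$ | $B_2-B_Z$ | $K[B_Z]$ | (14) | $\delta_Z\le\delta_2$ and $\operatorname{mmse}(U,Z)\succeq K[B_Z]$ |
| (b) | $U$ | $B_Z$ | $K$ | previous row | $\delta_Z\ge0$ and $\operatorname{mmse}(U)\succeq K$ |
| (a) | constant | $B_Z$ | $S$ | $E[XX^\top]\preceq S$ | $\theta_Z\le0$ and $\operatorname{mmse}(Z)\preceq S[B_Z]$ |
| (a) | $Z$ | $B_2-B_Z$ | $S[B_Z]$ | previous row | $\theta_2\le\theta_Z$ |

Thus $K\preceq\operatorname{mmse}(U)\preceq S$, and

$$\delta_1\le\delta_2,\qquad0\le\delta_Z\le\delta_2,\qquad\theta_2\le\theta_Z\le0. \tag{15}$$

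*Third step: the five bounds.* We have $I(U;Y_j)=I(X;Y_j)-I(X;Y_j|U)$. For the Gaussian pair with parameter $K$, these two terms are $\psi_j(S)$ and $\psi_j(K)$. Hence the right-hand sides of (2)–(6) exceed their Gaussian values by, respectively,

$$\begin{gathered}
(\theta_2-\theta_Z)+(\delta_Z-\delta_2),\qquad(\theta_2-\theta_Z)+(\delta_1-\delta_2),\qquad\theta_2-\delta_2,\\
\theta_2+(\delta_1-\delta_2),\qquad\theta_2+(\delta_1-\delta_2)-\delta_Z.
\end{gathered}$$

By (15), none of these is positive. This proves Theorem 3. ∎

We now prove Theorem 4. The inequalities of Appendix A.1 hold for arbitrary alphabets, and the input $X=X_\tau$ satisfies $E[XX^\top]\preceq S$. Theorem 3 and the compactness of $\{K:0\preceq K\preceq S\}$ give the converse.

For achievability, run Appendix A.2 with the Gaussian pair multiplied by $\lambda<1$. The information densities are integrable, so the error and leakage estimates still hold. The empirical second moment of each codeword converges in $L^1$ to $\lambda^2S\prec S$, and so does its average over the codebook. The covariance constraint therefore holds with probability tending to one, and we can require it when selecting the codebook. The four bounds are non-negative and continuous in $\lambda$, so letting $\lambda\to1$ completes the proof. ∎

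## Appendix D: Proof of Theorem 5

Let $Q,Q',X_1,X_2$ be independent zero-mean Gaussian vectors with covariances $S-K_0-K_{12}$, $K_0$, $K_1$ and $K_2$, and let $X$ be their sum. Following [5, 23], take

$$U=(Q,Q'),\qquad V_2=X_2,\qquad V_1=X_1+AX_2,\qquad A=K_1(K_1+\Sigma_1)^{-1}.$$

Put $\tilde Y=X_1+X_2+N_1$. The vector $V_1-A\tilde Y=X_1-A(X_1+N_1)$ is independent of $(X_2,\tilde Y)$. Hence $b_1=I(V_1;\tilde Y,X_2)=m+c_1$. Direct evaluation gives

$$\begin{gathered}
a=\alpha,\qquad a'-I(U;Z|Q)=\alpha_s,\qquad b_2=c_2,\qquad I(V_2;Z|U)=e_2,\\
I(V_1,V_2;Z|U)=e_1+e_2,\qquad I(V_1;Z|U)\le I(V_1;Z,V_2|U)=m+e_1.
\end{gathered}$$

Since $m\ge0$, (10) implies (7)–(9).

To apply Appendix B, multiply $X$ by $\lambda<1$, and replace $Q,Q',V_1,V_2$ by finite quantizations. Each quantity in (7)–(9) is built from finite unconditional mutual informations; in particular, $m=I(V_1;V_2)$. These converge as the quantizers are refined and $\lambda\to1$. After the fourth reduction in Appendix B.2, (7) therefore holds strictly, and (8) and (9) hold up to an arbitrarily small error. As noted after (11), this suffices.

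Finally, let the encoder send the zero word whenever $\frac1n\sum_iX_iX_i^\top\not\preceq S$. This event has vanishing probability in the source experiment, so the coupling in Appendix B.2 remains valid. ∎
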